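\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\OO}{\mathscr{O}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\trdeg}{trdeg}

\title[A short proof of equivariant resolution for $T$-varieties]{A short proof of equivariant resolution for $T$-varieties of complexity at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}

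\begin{document}

\begin{abstract}
Consider a variety with an action of an algebraic torus, over an algebraically closed field of positive characteristic. Mart\'inez-N\'unez recently proved that it has an equivariant resolution of singularities if the action has complexity at most three. We give a short proof of this theorem, which also produces a projective resolution. The resolution is an open subset of an iterated blow-up of $Y\times(\PP^1)^n$, where $Y$ is a smooth model of the quotient. The proof needs only Sumihiro's theorem, log resolution in dimension at most three, and a form of Euclid's algorithm.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be an algebraic group acting on a variety $X$. An \emph{equivariant resolution of singularities} of $X$ consists of a smooth $G$-variety $W$ and a $G$-equivariant proper birational morphism $\Psi:W\to X$. For the trivial group, this is a resolution in the ordinary sense.

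Ordinary resolutions exist in characteristic zero by Hironaka \cite{Hir64}. In characteristic $p>0$, they were constructed for surfaces by Abhyankar \cite{Abh56} and Lipman \cite{Lip78}, and for threefolds by Abhyankar \cite{Abh66} when $p>5$ and by Cossart and Piltant \cite{CP08,CP09} for all $p$. In higher dimension, Perry and Schreieder \cite{PS26} have just sketched a proof for $p$ large relative to the dimension, and they report on an anonymous Lean project treating every $p$. We make no use of these announcements.

In characteristic zero, equivariant resolutions come from functorial ones \cite{Kol07}. In positive characteristic they have long been known for toric varieties \cite{KKMSD73}; see also Bierstone and Milman \cite{BM06}. Mart\'inez-N\'unez \cite[Theorem 1.1]{MN26} has now obtained them for all torus actions of complexity at most three.

\subsection*{Main results.}
We fix an algebraically closed field $k$ of positive characteristic and a torus $T$ over $k$. The \emph{complexity} of an action of $T$ on a variety is the smallest codimension of an orbit, which is that of a general orbit. Our purpose is to give a short proof of the theorem of Mart\'inez-N\'unez, in the following form.

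\begin{theorem}\label{thm:main}
Let $X$ be a $T$-variety whose complexity is at most three. Then there are a smooth quasi-projective $T$-variety $W$ and a $T$-equivariant projective birational morphism $\Psi:W\to X$.
\end{theorem}

The variety $X$ need not be normal or quasi-projective. The projectivity of $\Psi$ is a small addition to \cite{MN26}, where the resolution is only shown to be proper (see Remark 4.10 there).

The proof in \cite{MN26} continues work of Liendo and S\"u\ss\ \cite{LS13} in characteristic zero. It describes $X$ by polyhedral divisors and divisorial fans \cite{AH06,AHS08}, relying on an extension of that theory to positive characteristic. These data are pulled back to a log resolution of the quotient. The resulting charts are shown to be toroidal and to glue to a modification of $X$, which is then resolved by W{\l}odarczyk's functorial resolution of toroidal embeddings \cite{Wlo22}.

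We keep from \cite{LS13,MN26} the idea of starting with a log resolution of the quotient, and none of the other steps. We work on a variety that is smooth from the outset and blow it up along smooth $T$-stable centres. There are thus no toroidal singularities to resolve and no charts to glue, and equivariance needs no functoriality theorem.

The tools themselves are classical. Lemma~\ref{lem:splitting} is the birational splitting of a torus action, which goes back to Rosenlicht \cite{Ros56}. Lemma~\ref{lem:euclid} is due to De Concini and Procesi \cite{DCP85} for toric varieties (see also \cite[Section 4]{DCG18}), and for toric $X$ our argument is essentially theirs. For general normal crossing divisors, that lemma is a case of Goward's principalization of monomial ideals \cite{Gow05}. We prove both lemmas in full. Our contribution is the observation that, together with Sumihiro's theorem and log resolution of the quotient, they give Theorem~\ref{thm:main} directly.

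\subsection*{Sketch of the proof.}
After normalizing, cover $X$ by finitely many $T$-stable affine open subsets, and collect homogeneous generators of their coordinate rings in a finite set $F$. The variety $X$ is equivariantly birational to $Y\times(\PP^1)^n$ with $\dim(Y)\leq3$. We may take $Y$ smooth and projective, and such that the zeros and poles of all $f\in F$ lie on a simple normal crossing divisor. Blowing up intersections of two components repeatedly, we reach a smooth projective $T$-variety $Z$ on which each $f\in F$ is a morphism to $\PP^1$. The domain of definition of $Z\dashrightarrow X$ is then proper over $X$, and it is the required $W$.

\subsection*{Notation and conventions.}
Varieties are integral, separated and of finite type over $k$. A $T$-variety is a variety with an action of $T$, effective or not. We write $M$ for the character lattice of $T$ and $\chi^m$ for the character given by $m\in M$. As $T$ is reduced and $k$ is algebraically closed, stability of subvarieties and equivariance of morphisms of varieties can be checked on the elements of $T(k)$.

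\subsection*{Layout of the paper.}
Section~\ref{sec:recall} states the two theorems that we quote and proves the splitting lemma. Section~\ref{sec:proof} contains the blow-up procedure and the proof of Theorem~\ref{thm:main}. Section~\ref{sec:complements}, on which the proof does not depend, gives a logarithmic version and an example.

\section{Brief recall on torus actions and log resolutions}\label{sec:recall}

\subsection{Torus actions.}
The first result that we quote holds in every characteristic.

\begin{theorem}[{\cite[Corollary 2]{Sum74}}]\label{thm:sumihiro}
A normal $T$-variety is covered by $T$-stable affine open subsets.
\end{theorem}

Let $X$ be a $T$-variety. A function $f\in k(X)^*$ is a \emph{semi-invariant of weight} $m\in M$ if $f\circ t=\chi^m(t)f$ for all $t\in T(k)$. The coordinate ring of a $T$-stable affine open subset is $M$-graded, so it is generated as a $k$-algebra by finitely many semi-invariants.

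\begin{lemma}\label{lem:splitting}
Let $X$ be a $T$-variety of complexity $c$, and let $F$ be a finite set of semi-invariants with $k(X)=k(F)$. Then $k(X)=K(u_1,\dots,u_n)$, where
\begin{enumerate}
\item[(i)] $K$ is a field of $T$-invariant functions, finitely generated over $k$, with $\trdeg_k(K)\leq c$;
\item[(ii)] $u_1,\dots,u_n$ are semi-invariants, algebraically independent over $K$;
\item[(iii)] each $f\in F$ is the product of an element $g_f\in K^*$ and a Laurent monomial in $u_1,\dots,u_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The weights of the elements of $F$ generate a subgroup of $M$. Let $m_1,\dots,m_n$ be a basis of this subgroup, and let $u_i$ be a Laurent monomial in the elements of $F$ of weight $m_i$. Dividing $f\in F$ by the Laurent monomial in the $u_i$ of the same weight gives an invariant function $g_f$. Put $K:=k(g_f\mid f\in F)$. Then (iii) holds and $k(X)=K(u_1,\dots,u_n)$.

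The group $T(k)$ acts $K$-linearly on $k(X)$, and the monomials in the $u_i$ are eigenvectors with pairwise distinct characters. They are therefore linearly independent over $K$, which gives (ii).

Finally, the kernel of $(\chi^{m_1},\dots,\chi^{m_n}):T(k)\to(k^*)^n$ acts trivially on $k(X)$, hence on $X$. Every orbit thus has dimension at most $n$, so $\trdeg_k(K)=\dim(X)-n\leq c$.
\end{proof}

\subsection{Log resolutions in dimension at most three.}
The second result that we quote involves no group action.

\begin{theorem}\label{thm:threefolds}
Let $Y$ be a projective variety of dimension at most three.
\begin{enumerate}
\item[(i)] There is a birational morphism $Y'\to Y$ from a smooth projective variety.
\item[(ii)] If $Y$ is smooth and $B\subsetneq Y$ is closed, there is a birational morphism $Y'\to Y$ from a smooth projective variety such that the reduced inverse image of $B$ is a simple normal crossing divisor.
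\end{enumerate}
\end{theorem}

Part (i) is \cite[Theorem 0.1]{CJS09} in dimension at most two and \cite[Theorem, p.~1839]{CP09} in dimension three. Part (ii) is \cite[Corollary 0.4]{CJS09}, where the morphism is a composition of blow-ups along smooth centres. The proof in \cite{MN26} also rests on resolution of threefolds and on this corollary. Part (i) cannot be avoided, since it is contained in Theorem~\ref{thm:main} for the trivial torus.

\begin{corollary}\label{cor:model}
Let $K$ be a finitely generated extension of $k$ with $\trdeg_k(K)\leq3$, and let $g_1,\dots,g_r\in K^*$. Then there is a smooth projective variety $Y$ with $k(Y)=K$, together with a simple normal crossing divisor $B$ on $Y$ that contains the support of every $\dv(g_i)$.
\end{corollary}

\begin{proof}
Apply part (i) of Theorem~\ref{thm:threefolds} to any projective model of $K$, and then part (ii) to the union of the supports of the $\dv(g_i)$.
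\end{proof}

\section{Equivariant resolution via blow-ups in codimension two}\label{sec:proof}

\subsection{Boundaries and elementary blow-ups.}
It is convenient to allow the members of a normal crossing divisor to be disconnected.

\begin{definition}
A \emph{boundary} on a smooth $T$-variety $Z$ is a finite family $(D_l)$ of non-zero $T$-stable effective divisors such that, at each closed point, local equations of the $D_l$ through that point form part of a regular system of parameters. A function $f\in k(Z)^*$ is \emph{monomial} if $\dv(f)=\sum_l a_lD_l$ for some $a_l\in\Z$.
\end{definition}

Let $D_i$ and $D_j$ be two distinct members of a boundary that meet. We call the blow-up $\beta:Z'\to Z$ along $D_i\cap D_j$ an \emph{elementary blow-up}. Its centre is smooth and $T$-stable, so $Z'$ is a smooth $T$-variety and $\beta$ is equivariant, projective and birational.

Let $E$ be the exceptional divisor and $D'_l$ the strict transform of $D_l$. Near a closed point of the centre, choose \'etale coordinates that include an equation $x_l$ of each $D_l$ through the point. Above this neighbourhood, $Z'$ is covered by two charts. Coordinates on the first are obtained by replacing $x_j$ with $x_j/x_i$. There $E$ has equation $x_i$, the divisor $D'_j$ has equation $x_j/x_i$, the divisor $D'_i$ is absent, and the other $D'_l$ keep their equations. The second chart is symmetric. Hence $E$ and the $D'_l$ form a boundary, with which we always equip $Z'$, and
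\begin{equation}\label{eq:blowup}
D'_i\cap D'_j=\emptyset,\qquad
\beta^*\Bigl(\sum_l a_lD_l\Bigr)=\sum_l a_lD'_l+(a_i+a_j)E.
\end{equation}
In particular, monomial functions on $Z$ remain monomial on $Z'$.

\subsection{Separating zeros from poles.}
When $a_i$ and $a_j$ have opposite signs, \eqref{eq:blowup} performs one subtraction of Euclid's algorithm. This is the mechanism behind the next lemma, as in \cite{DCP85,Gow05}. We measure progress by $|a_i|+|a_j|$; a quantity of this kind also appears in Zeillinger's solution of Hironaka's polyhedra game \cite{Zei06}.

\begin{lemma}\label{lem:euclid}
Let $Z$ be a smooth $T$-variety with a boundary, and let $F$ be a finite set of monomial functions. After finitely many elementary blow-ups, every $f\in F$ defines a morphism to $\PP^1$.
\end{lemma}

\begin{proof}
Elementary blow-ups preserve both monomial functions and morphisms to $\PP^1$, so it is enough to treat one function $f$. Write $\dv(f)=\sum_l a_lD_l$. Call a pair $\{D_i,D_j\}$ \emph{bad} if $D_i\cap D_j\neq\emptyset$ and $a_ia_j<0$, and call $|a_i|+|a_j|$ its \emph{size}. If there is no bad pair, then $f$ or $1/f$ is regular at each point, and $f$ is a morphism to $\PP^1$.

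Otherwise, choose a bad pair $\{D_i,D_j\}$ of maximal size $s$, labelled so that $|a_i|\geq|a_j|$, and blow up $D_i\cap D_j$. By \eqref{eq:blowup}, the coefficient of $E$ in $\dv(f)$ is $e:=a_i+a_j$. It is zero or has the sign of $a_i$, and $|e|<|a_i|$. The bad pairs on the blow-up are of two kinds.
\begin{itemize}
\item A bad pair $\{D'_l,D'_m\}$ comes from the bad pair $\{D_l,D_m\}$, which has the same size. The chosen pair does not occur in this way, because $D'_i\cap D'_j=\emptyset$.
\item If $\{E,D'_l\}$ is bad, then $D_l$ meets the centre, hence meets $D_i$, and $a_ia_l<0$. So $\{D_i,D_l\}$ was bad, and the new pair has size $|e|+|a_l|<|a_i|+|a_l|\leq s$.
\end{itemize}
Thus no bad pair has size greater than $s$, and fewer bad pairs have size $s$. We conclude by induction on $s$ and, for fixed $s$, on the number of bad pairs of size $s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}.}
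It suffices to find an equivariant proper birational morphism $\Psi:W\to X$ with $W$ smooth and quasi-projective. Indeed, for an immersion $\iota:W\to\PP^N$, the morphism $(\iota,\Psi):W\to\PP^N\times X$ is then a proper immersion, hence a closed one, so $\Psi$ is projective.

Since $T$ is smooth, its action lifts to the normalization of $X$. The normalization is finite and birational over $X$ and has the same complexity, so we may assume that $X$ is normal. By Theorem~\ref{thm:sumihiro}, $X$ is a finite union of non-empty $T$-stable affine open subsets $X_\alpha$. For each $\alpha$, choose a finite set $F_\alpha$ of semi-invariants generating the $k$-algebra $\OO(X_\alpha)$. Let $F$ be a finite set of semi-invariants containing every $F_\alpha$.

\medskip
\emph{Step 1: a smooth projective model.}
Write $k(X)=K(u_1,\dots,u_n)$ as in Lemma~\ref{lem:splitting}, and let $m_i$ be the weight of $u_i$. As $\trdeg_k(K)\leq3$, Corollary~\ref{cor:model} applies to $K$ and the functions $g_f$, $f\in F$, and gives $Y$ and $B$. Put
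\[
Z_0:=Y\times(\PP^1)^n,\qquad
t\cdot(y,z_1,\dots,z_n):=\bigl(y,\chi^{m_1}(t)z_1,\dots,\chi^{m_n}(t)z_n\bigr).
\]
Sending $z_i$ to $u_i$ identifies $k(Z_0)$ with $k(X)$, compatibly with the actions of $T(k)$. The inverse images of the irreducible components of $B$, together with the divisors $\{z_i=0\}$ and $\{z_i=\infty\}$, form a boundary on $Z_0$. The functions $g_f$ and $u_i$ are monomial, hence so is every $f\in F$. Lemma~\ref{lem:euclid} now yields a smooth projective $T$-variety $Z$, with $k(Z)=k(X)$ equivariantly, on which every $f\in F$ is a morphism to $\PP^1$.

\medskip
\emph{Step 2: the resolution.}
Let $\varphi:Z\dashrightarrow X$ be the birational map given by $k(Z)=k(X)$. Let $W\subset Z$ be its domain of definition and $\Psi:W\to X$ the resulting birational morphism. Being open in $Z$, the variety $W$ is smooth and quasi-projective. We have $\varphi=t^{-1}\circ\varphi\circ t$ for all $t\in T(k)$, so $W$ is $T$-stable and $\Psi$ is equivariant.

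\medskip
\emph{Step 3: properness.}
Fix $\alpha$ and write $F_\alpha=\{f_1,\dots,f_r\}$. Since $X_\alpha$ is affine with coordinate ring $k[f_1,\dots,f_r]$, the map $\varphi$ is defined at a point $z\in Z$ and sends it into $X_\alpha$ if and only if $f_1,\dots,f_r$ are regular at $z$. In other words, $\Psi^{-1}(X_\alpha)$ is the inverse image of $\A^r$ under the morphism
\[
(f_1,\dots,f_r):Z\longrightarrow(\PP^1)^r.
\]
This morphism is proper because $Z$ is projective. Hence so is its base change to $\A^r$, which is the composition
\[
\Psi^{-1}(X_\alpha)\xrightarrow{\ \Psi\ }X_\alpha\xrightarrow{\ (f_1,\dots,f_r)\ }\A^r.
\]
The second arrow is a closed immersion, so the first is proper \cite[Corollary II.4.8(e)]{Har77}. As the $X_\alpha$ cover $X$, the morphism $\Psi$ is proper. \qed

\section{Complements and an example}\label{sec:complements}

\subsection{Invariant ideals.}
The freedom to enlarge $F$ gives a logarithmic version of the theorem.

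\begin{proposition}\label{prop:log}
In Theorem~\ref{thm:main}, let $\mathscr{I}\subset\OO_X$ be a non-zero $T$-stable coherent ideal. Then $\Psi$ can be chosen so that $\mathscr{I}\OO_W$ is the ideal of a divisor with simple normal crossing support.
\end{proposition}

\begin{proof}
We may again assume that $X$ is normal. Each ideal $\mathscr{I}(X_\alpha)$ is homogeneous, so it is generated by a finite set $H_\alpha$ of semi-invariants. Run the proof above with a set $F$ that also contains $h$ and $h/h'$ for all $\alpha$ and all $h,h'\in H_\alpha$. Let $w\in\Psi^{-1}(X_\alpha)$. Each $h/h'$ is a morphism to $\PP^1$, so of any two elements of $H_\alpha$ one divides the other in $\OO_{W,w}$. Hence $\mathscr{I}\OO_{W,w}$ is generated by a single $h\in H_\alpha$, and $\dv(h)$ is supported on the boundary of $Z$.
\end{proof}

\begin{remark}
The bound on the complexity enters only through Corollary~\ref{cor:model}. If that statement holds over $k$ in transcendence degree at most $c$, then Theorem~\ref{thm:main} and Proposition~\ref{prop:log} hold in complexity at most $c$, with the same proofs; compare the introduction of \cite{MN26}. As in \cite{MN26}, the resolution depends on choices and is not claimed to be an isomorphism over the smooth locus of $X$.
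\end{remark}

\subsection{An example.}
We finish by running the procedure on the hypersurface of \cite[Example 5.6]{MN26}.

\begin{example}
Let $X=\{u^2=vxy(x-y)\}\subset\A^4$, where $\Gm$ acts on $x,y,u,v$ with weights $0,0,1,2$. For $F=\{x,y,u,v\}$ we may take $K=k(x,y)$ and $u_1=u$. Only the locus where $x$, $y$ and $u$ are regular matters, so we work on $S\times\A^1$, where $S$ is the blow-up of $\A^2$ at the origin. Its boundary consists of $H=\{u=0\}$, the inverse image $E_0$ of the exceptional curve, and the inverse images $L_1,L_2,L_3$ of the strict transforms of the lines $xy(x-y)=0$. We have
\[
\dv(v)=2H-3E_0-L_1-L_2-L_3.
\]
We keep the same letters for strict transforms. Blowing up $H\cap E_0$ creates a divisor $E_1$ with coefficient $-1$. Blowing up $H\cap E_1$, and then the three curves $H\cap L_i$, creates divisors $E_2$ and $G_1,G_2,G_3$, all with coefficient $1$. Seven bad pairs remain, namely $\{E_2,E_1\}$, $\{E_2,L_i\}$ and $\{G_i,L_i\}$. Each has coefficients $1$ and $-1$, and disappears after one blow-up without creating another. Removing the polar locus $E_0\cup E_1\cup L_1\cup L_2\cup L_3$ of $v$ from the resulting threefold leaves $W$, and $(x,y,u,v):W\to X$ is a projective $\Gm$-equivariant resolution.
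\end{example}

\end{document}
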